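\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}{\medskip\noindent\textbf{Remark.}}{\medskip}
\numberwithin{equation}{section}
\let\epsilon=\varepsilon
\def\PP{\mathbf P}
\def\EE{\mathbf E}
\def\FF{\mathcal F}
\def\NN{\mathcal N}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\ud{\overline{d}}

\begin{document}
\title{Logarithmic freezing and solo particles\\ in a 1-D transport model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We study the open chain of particles and fixed scatterers in which Eckmann
and Young observed freezing numerically. For any numbers of particles and
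scatterers, and for a class of baths that includes Maxwellians at arbitrary
temperatures, we prove that the chain freezes from every initial condition.
Almost surely the number of collisions up to time $t$ is $O(t/\log t)$, and
there is no steady state with moving particles. Outside a countable set of
coupling constants this rate is sharp, and the solo-particle conjecture of
Eckmann and Young holds. For baths supported on short intervals, we prove
freezing for one particle in a chain of any length, and we show that it can
fail for two.
\end{abstract}

\section{Introduction}

The subject of this paper is a model of heat conduction due to Collet and
Eckmann \cite{CE}. Particles move along a row of equally spaced scatterers and
collide with them elastically. A scatterer has a momentum but never changes
its position, and the particles influence one another only through the
scatterers. There is a bath at each end of the row. We consider the canonical
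version, in which a particle that reaches a bath is sent back at once with a
new random speed.

The grand canonical version was studied in \cite{CE,CEM}. It was noticed there
that the equilibrium particle density has a non-integrable singularity $1/|p|$
at zero momentum, and the simulations in \cite{CEM} show slow particles
accumulating logarithmically in time. Eckmann and Young \cite{EY} set out to
find the steady states of the canonical version with Maxwellian baths, and
discovered that the chain \emph{freezes}: collisions become ever rarer. They
documented this numerically, with bath speeds confined to short intervals, and
pointed out that it would follow if post-collision momenta had a density
bounded below near $0$. They proved freezing for a closed system of one
particle and one scatterer, outside a countable set of couplings. They also
stated the \emph{solo-particle conjecture}: when time is counted in
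collisions, the late dynamics consists of long stretches in which one particle
is active and all others are nearly at rest. We know of no earlier proof of
either statement for an open chain. In related models slow particles have been
shown to delay convergence to a steady state \cite{Ya,LY}; here they rule one
out.

We call a bath \emph{broad} if its speed distribution has a positive density
(Section~\ref{s:model} gives the precise conditions). Maxwellian baths are
broad. For broad baths and any numbers of particles and scatterers we prove
the following.
\begin{itemize}
\item[(1)] For every coupling and every initial condition, almost surely, the
collision rate, the kinetic energy of the particles and the energy fluxes,
averaged over $[0,t]$, are $O(1/\log t)$ (Theorem~\ref{t:freeze}).
\item[(2)] Outside a countable set of couplings, the first two of these
averages are of order exactly $1/\log t$, in probability
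(Theorem~\ref{t:sharp}).
\item[(3)] Outside the same set, the solo-particle conjecture is true
(Theorem~\ref{t:solo}).
\end{itemize}
In (2) and (3) we exclude only those initial conditions from which all
particles stop before any of them reaches a bath.

Some hypothesis on the baths is necessary. With the short intervals and the
coupling used in \cite{EY}, one particle freezes in a chain of any length
(Theorem~\ref{t:narrow}), but two particles and one scatterer can stay active
forever (Proposition~\ref{p:counter}). We do not settle the many-particle
chains with exactly these baths that were simulated in \cite{EY}. Statement
(1) applies to them as soon as an arbitrarily small Maxwellian component is
mixed into the baths.

The proofs need no mixing properties of the chain. A virial identity bounds
the number of collisions between two visits to the baths, uniformly in the
state. Bounds of this kind are classical for hard balls
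\cite{Va,Il,BFK}, and we borrow from that subject the use of a monotone
functional and of induction on subsystems. We then show that two suitable
injections nearly stop a particle, whatever the other particles are doing.
This yields the lower bound near zero momentum that \cite{EY} asked for.
(Steering scatterers by injected particles was used for a different chain in
\cite{EJ}.) In the other direction, a particle fresh from a bath is unlikely
to be very slow. So while one particle sleeps for a time $s$, the others make
about $s/\log s$ collisions. Sleeps longer than $s$ have probability at least
of order $1/s$, and the solo-particle conjecture comes down to the divergence
of $\sum 1/(k\log k)$. A divergence of the same type appears in Erickson's
work on sums without a mean \cite{Er}.

Section~\ref{s:local} contains the model and the basic estimates. Freezing is
proved in Section~\ref{s:freezing} and the solo-particle conjecture in
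Section~\ref{s:final}. Section~\ref{s:narrow} treats baths supported on short
intervals.

\section{Model and local dynamics}\label{s:local}

\subsection{Model description}\label{s:model}

There are $N\ge1$ scatterers, at positions $i=1,\dots,N$ and with momenta
$q_i$. The baths are at $0$ and $L=N+1$. There are $n\ge1$ particles, with
positions $x_j\in[0,L]$ and momenta $p_j=\dot x_j$. Fix a coupling
$0<\epsilon<1$ and put
\[
\sigma=\sqrt{1-\epsilon^2},\qquad \kappa=(1+\sigma)/\epsilon,\qquad
\lambda=\epsilon^2/\sigma .
\]
When a particle reaches a scatterer there is a \emph{collision}, given in the
coordinates of \cite{EY} by
\begin{equation}\label{e:S}
p'=-\sigma p+\epsilon q,\qquad q'=\epsilon p+\sigma q .
\end{equation}
It preserves the energy $p^2+q^2$ and the total momentum $p+\kappa q$. It is a
\emph{crossing} if $pp'>0$. We will often use the consequence
\begin{equation}\label{e:q}
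\epsilon|q|\le |p|+|p'| .
\end{equation}

When a particle reaches a bath there is a \emph{bath event}. The particle
keeps its label and is sent back with a speed drawn from the distribution of
that bath. The two distributions may differ. \emph{We always assume that they
have bounded densities and finite second moments.} We call the baths
\emph{broad} if both densities are bounded away from $0$ on every compact
subset of $(0,\infty)$. An example is the Maxwellian flux density
$2\beta ve^{-\beta v^2}$, with a different $\beta$ at each end.

Collisions and bath events are together called \emph{events}. Simultaneous
events are carried out in the order of the particle labels. Each event starts
a \emph{flight} of the particle involved, of length $1$ and duration $1/|p|$.
If $p=0$, the particle rests forever and the duration is infinite. The initial
condition is arbitrary, except that a particle starting at an integer point is
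regarded as just having had its event there.

Number the bath events $m=0,1,\dots$. Let $T_m$ be the time of bath event $m$,
$J_m$ the particle involved, and $\xi_m$ the speed drawn. We take independent
sequences $\xi^{\rm L}_m,\xi^{\rm R}_m$ of independent samples from the two
baths, and let $\xi_m$ be the one belonging to the bath that is visited. Let
$\FF_m$ be generated by the samples of index less than $m$. Then $T_m$, $J_m$
and the state $X_m$ just before $\xi_m$ is drawn are $\FF_m$-measurable.
\emph{Period $m$} consists of bath event $m$ and the collisions that follow it
before bath event $m+1$. If bath event $m$ never happens, then $T_m=\infty$
and the period is empty.

Constants $c,C>0$ may depend on $N,n,\epsilon$ and the baths, but never on the
initial condition. We write $x\wedge y=\min(x,y)$.

\subsection{Rattling between bath events}

Consider the virial
\[
G=\sum_j x_jp_j+\kappa\sum_i i\,q_i .
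\]
A collision leaves $G$ unchanged, because the two bodies are at the same place
and $p+\kappa q$ is preserved. Between events, $\dot G=\sum_jp_j^2$. A
complete flight therefore contributes its speed $|p|$ to the increase of $G$.
If $E$ is the total energy, then
\begin{equation}\label{e:G}
|G|\le C_0\sqrt E,\qquad C_0=L\sqrt{n+\kappa^2N}.
\end{equation}
The same statements hold for any set of bodies (particles and scatterers), as
long as they collide only among themselves and meet no bath.

\begin{lemma}\label{l:K}
There is a number $K=K(N,n,\epsilon)$ such that a system with at most $n$
particles has at most $K$ consecutive collisions without a bath event.
\end{lemma}

\begin{proof}
By induction on $r$, we find a bound $K_r$ for finite stretches of consecutive
collisions that involve at most $r$ bodies. Take $K_1=0$. Consider a stretch
that involves exactly $r$ bodies. Their energy $e>0$ is constant during the
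stretch.

By \eqref{e:G}, the flights that begin and end in the stretch have total speed
at most $2C_0\sqrt e$. At most $2n$ other flights enter or leave its
collisions, each with speed at most $\sqrt e$. The total speed of all these
flights is thus at most $2(C_0+n)\sqrt e$.

Cut the stretch into blocks, ending a block as soon as all $r$ bodies have
taken part in it. An incomplete block may remain at the end. Let $v$ be the
largest speed entering or leaving a collision of a given complete block. Each
body keeps its momentum until its first collision in the block, so
\eqref{e:q} gives $e\le r(2v/\epsilon)^2$. Hence
$v\ge\epsilon\sqrt e/(2\sqrt r)$. A flight meets collisions of at most two
blocks, so there are at most $R=8\sqrt r(C_0+n)/\epsilon$ complete blocks.

A complete block without its last collision involves at most $r-1$ bodies, and
so does the incomplete block. We may therefore take $K_r=(R+1)(K_{r-1}+1)$ and
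$K=\lceil K_{N+n}\rceil$.
\end{proof}

Thus a period has at most $K+1$ events. Since the flights of one particle do
not overlap in time, $\sum_{m<M}(\xi_m^{-1}\wedge1)\le n(T_M+1)$. So
$T_M\to\infty$ almost surely, and the motion is defined for all times.

If there are only finitely many bath events, all particles eventually come to
rest. In particular, $T_0=\infty$ requires one of finitely many nonzero linear
forms in the initial momenta to vanish. Such initial conditions have Lebesgue
measure zero.

\subsection{The baths}

We first bound what the baths can supply. Put
\[
W(t)=\int_0^t\sum_jp_j(s)^2\,ds,\qquad E_M=E(0)+\sum_{m<M}\xi_m^2 ,
\]
where $E(0)$ is the initial energy. Let $Q_m$ be the sum of $\epsilon|q|$ over
the collisions of period $m$, with $q$ the momentum of the scatterer before
the collision.

\begin{lemma}\label{l:budget}
There is a constant $C_1$ such that, almost surely on the event that all $T_m$
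are finite,
\[
\limsup_{M\to\infty}\frac1M\Big(E_M+W(T_M)+\sum_{m<M}Q_m\Big)\le C_1 .
\]
\end{lemma}

\begin{proof}
The bound on $E_M$ follows from the strong law of large numbers. Let $\zeta_m$
be the speed with which $J_m$ arrives at the bath. By conservation of energy,
the energy before bath event $M$ never exceeds $E_M$, and
$\sum_{m<M}\zeta_m^2\le E_M$. A bath event on the left does not change $G$,
while one on the right lowers it by $L(\xi_m+\zeta_m)$. By \eqref{e:G} and the
Cauchy--Schwarz inequality,
\[
W(T_M)\le 2C_0\sqrt{E_M}+2L\sqrt{ME_M}.
\]
Among the flights under way before bath event $M$, at most $2n$ are initial or
unfinished. The speeds of all of them thus add up to at most
$W(T_M)+2n\sqrt{E_M}$. By \eqref{e:q}, $\sum_{m<M}Q_m$ is at most twice this
amount.
\end{proof}

Next we show that a particle remembers the speed it was given. Call $\epsilon$
\emph{regular} if $1/(1-\sigma)$ is not an algebraic integer. When $n=1$, call
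it regular also if $\sigma$ is not an algebraic integer. All transcendental
values are regular, so the exceptions are countable.

\begin{lemma}\label{l:fresh}
Let $\epsilon$ be regular and $\ell\ge1$. Fix the state $X_m$ and the values
of $\xi_{m+1},\dots,\xi_{m+\ell-1}$. Consider the flights that $J_m$ starts
from bath event $m$ on, before its own next bath event and before bath event
$m+\ell$. The set of $\xi_m$ for which one of them has speed at most $\eta$
has Lebesgue measure at most $C(\ell)\eta$. The constant does not depend on
the data that were fixed.
\end{lemma}

\begin{proof}
The \emph{itinerary} of such a flight is the ordered list of events from bath
event $m$ to the start of the flight, recording which particle met which
scatterer or bath. It has at most $\ell(K+1)$ entries, so there are finitely
many itineraries. For a fixed itinerary, the momentum of the flight is an
affine function of $\xi_m$ whose slope depends only on the itinerary and on
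$\sigma$. It suffices to show that this slope is nonzero, and then to sum over
itineraries.

With $V=q/\kappa$, the rule \eqref{e:S} reads
\begin{equation}\label{e:V}
p'=V+\sigma(V-p),\qquad V'=p+\sigma(V-p).
\end{equation}
A bath event of another particle replaces its momentum by a constant. The
slope is therefore $P(\sigma)$ for a polynomial $P$ with integer coefficients.
At $\sigma=1$, \eqref{e:V} becomes $p'=2V-p$, $V'=V$, so no scatterer depends
on $\xi_m$ and $P(1)=\pm1$. Thus $P(1-y)$ has constant term $\pm1$ as a
polynomial in $y$. If $P(\sigma)=0$, it follows that $1/(1-\sigma)$ is an
algebraic integer.

Now let $n=1$. The coefficient of $\sigma$ in the matrix of a collision with
scatterer $i$ is $(e_0+e_i)(e_i-e_0)^{\rm T}$, where $e_0$ and $e_i$ are the
coordinate vectors of $p$ and $V_i$. Consecutive collisions involve different
scatterers $i\ne i'$, and $(e_{i'}-e_0)\cdot(e_0+e_i)=-1$. After $k$
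collisions $P$ therefore has degree $k$ and leading coefficient $\pm1$. Its
roots are algebraic integers.
\end{proof}

The chain can stay away from the baths for a long time only if all particles
are slow, including the one injected last. This gives the following bounds.

\begin{corollary}\label{c:tail}
Let $\epsilon$ be regular. There is a constant $C_2\ge1$ such that, whenever
$T_m<\infty$, $s>0$ and $k\ge3$,
\begin{align}
\PP(T_{m+1}-T_m>s\mid\FF_m)&\le C_2/s,\label{e:tail1}\\
\PP(T_{m+k}-T_m>4C_2k\log k\mid\FF_m)&\le 3C_2/\log k.\label{e:tailk}
\end{align}
In particular, if $T_0<\infty$ then almost surely all $T_m$ are finite.
\end{corollary}

\begin{proof}
The particle $J_m$ starts at most $K+1$ flights in period $m$, and they cover
the time from $T_m$ to $T_{m+1}$. If this time exceeds $s$, one of them has
speed at most $(K+1)/s$. Lemma~\ref{l:fresh} and the boundedness of the bath
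densities give \eqref{e:tail1}.

For \eqref{e:tailk} we truncate, as for the St.~Petersburg game
\cite[Sect.~X.4]{Fe}. Put $z=k\log k$ and $\Delta_i=(T_{i+1}-T_i)\wedge z$ for
$m\le i<m+k$. The probability that some increment exceeds $z$ is at most
$C_2/\log k$. Also, by \eqref{e:tail1},
\[
\EE(\Delta_i\mid\FF_i)\le1+C_2\log z\le3C_2\log k,\qquad
\EE(\Delta_i^2\mid\FF_i)\le2C_2z .
\]
By Chebyshev's inequality, the martingale sum
$\sum_i(\Delta_i-\EE(\Delta_i\mid\FF_i))$ exceeds $z$ with probability at most
$2C_2/\log k$. Outside these two events, $T_{m+k}-T_m\le(3C_2+1)z$.
\end{proof}

\section{Freezing}\label{s:freezing}

Let $\NN(t)$ be the number of events up to time $t$, and let $\Phi(t)$ be the
energy carried into the system plus the energy carried out of it up to that
time. Our aim is the estimate
\begin{equation}\label{e:freeze}
\limsup_{t\to\infty}\frac{\log t}{t}\big(\NN(t)+W(t)+\Phi(t)\big)\le C
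\qquad\text{almost surely.}
\end{equation}

\subsection{Counting periods}

The Azuma--Hoeffding inequality \cite{Az} says that a sum of at most $M$
martingale differences, each bounded by $U$ in modulus, exceeds $x$ in modulus
with probability at most $2\exp(-x^2/(2MU^2))$. Let $Y_m\in[0,U]$ be
$\FF_{m+\ell}$-measurable. Splitting the indices into residue classes modulo
$\ell$, we obtain
\begin{equation}\label{e:azuma}
\PP\Big(\Big|\sum_{m<M}\big(Y_m-\EE(Y_m\mid\FF_m)\big)\Big|>\eta M\Big)
\le2\ell\exp\Big(-\frac{\eta^2M}{2\ell^2U^2}\Big).
\end{equation}
For fixed $\ell$ and $U$, the sum is therefore $o(M)$ almost surely.

The upper density of a set $\cS$ of indices is
$\ud(\cS)=\limsup_M\#\{m\in\cS:m<M\}/M$, and its lower density is the
corresponding $\liminf$. Our sets will contain only indices with $T_m<\infty$.
Suppose $\{m\in\cS\}\in\FF_m$ and $\{m\in\cS'\}\in\FF_{m+\ell}$ for a fixed
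$\ell$. Applying \eqref{e:azuma} to indicators gives, almost surely:
\begin{itemize}
\item[(D1)] If $\PP(m\in\cS'\mid\FF_m)\ge c$ for all $m\in\cS$, then
$\ud(\cS')\ge c\,\ud(\cS)$. The same holds for lower densities.
\item[(D2)] If $\PP(m\in\cS'\mid\FF_m)\le c$ for all $m$, then
$\ud(\cS')\le c$.
\end{itemize}
From now on, statements about densities are meant almost surely.

\begin{lemma}\label{l:criterion}
Suppose there are constants $c,\ell$ and a set $\cG$ of indices, with
$\{m\in\cG\}\in\FF_m$, such that:

(i) $\cG$ has lower density at least $c$ when all $T_m$ are finite;

(ii) for $m\in\cG$ and $0<\delta\le1$, the probability given $\FF_m$ that one
of the periods $m,\dots,m+\ell-1$ starts a flight of speed at most $\delta$ is
at least $c\delta$.

\noindent Then \eqref{e:freeze} holds.
\end{lemma}

\begin{proof}
If there are finitely many bath events, then $\NN$, $W$ and $\Phi$ are
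bounded. We consider the opposite event. Let $Z_m$ be the longest duration of
a flight started in the periods $m,\dots,m+\ell-1$. For $m\in\cG$ and $U\ge1$,
\[
\EE(Z_m\wedge U\mid\FF_m)\ge\int_1^U\frac cz\,dz=c\log U .
\]
Take $U=M^{1/4}$ and $\eta=1$ in \eqref{e:azuma}. The right side is summable
in $M$, so almost surely, for large $M$,
\[
\sum_{m<M}Z_m\wedge U\ge\frac{c^2}{8}M\log M-M .
\]
On the other hand, cut every flight off after time $U$. The flights of one
particle that occur in this sum then occupy disjoint parts of
$[0,T_{M+\ell}+U]$, and each is counted at most $\ell$ times. The sum is thus
at most $\ell n(T_{M+\ell}+U)$.

Consequently $T_M\ge c'M\log M$ for large $M$, and the number $M(t)$ of bath
events up to time $t$ is at most $Ct/\log t$ for large $t$. Finally,
\[
\NN(t)\le(K+1)(M(t)+1),\qquad W(t)\le W(T_{M(t)}),\qquad \Phi(t)\le2E_{M(t)},
\]
and Lemma~\ref{l:budget} completes the proof.
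\end{proof}

\subsection{Stopping a particle}

For the left bath put $w=\epsilon q_1/\sigma$, and for the right bath put
$w=-\epsilon q_N/\sigma$. Let $v$ be the velocity of a particle, counted
positive in the direction away from that bath. A collision with the adjacent
scatterer is then
\begin{equation}\label{e:w}
v'=\sigma(w-v),\qquad w'=\sigma w+\lambda v .
\end{equation}
So $w$, when positive, is the injection speed that would bring the particle to
rest. We will use one fast injection to make $w$ large and positive, and a
second one to match it. We must see to it that the other particles do not
interfere.

The \emph{reduced motion} of $X_m$ is defined by removing $J_m$ at once, and
removing every other particle when it arrives at a bath. We count these
arrivals as events, and measure time from $T_m$. The reduced motion is
determined by $X_m$, and has at most $K'=n(K+1)$ events by Lemma~\ref{l:K}. It
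agrees with the true motion of the remaining bodies until a particle injected
at or after bath event $m$ has a collision. Let $h_m$ be the largest value of
$|w|$ in the reduced motion during $[0,1]$, where $w$ refers to the bath of
bath event $m$.

\begin{lemma}\label{l:tight}
For broad baths, $\ud\{m:h_m>H\}\le C/H$ for every $H>0$.
\end{lemma}

\begin{proof}
Given $\FF_m$, the speeds $\xi_m,\dots,\xi_{m+2n-1}$ that get drawn all lie in
$[\frac12,1)$ with probability at least $c$. Suppose they do. Of any $2n+1$
bath events, three involve the same particle, so $T_{m+2n}>T_m+2$. No newly
injected particle collides up to time $T_m+1$, so by then the scatterer
adjacent to the bath has attained $|w|=h_m$. It keeps this value until its
next collision, which comes at the latest when $J_m$ arrives, by time $T_m+2$.
Hence $Q_m+\dots+Q_{m+2n-1}\ge\sigma h_m$.

By Lemma~\ref{l:budget}, the indices for which this sum exceeds $\sigma H$
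have upper density at most $2nC_1/(\sigma H)$. Now apply (D1).
\end{proof}

\begin{lemma}\label{l:stop}
Let the baths be broad, and let $H\ge1$, $h_m\le H$ and $0<\delta\le1$. There
are an integer $r\in[1,n]$ and a set $\Gamma_\delta$ of values of
$(\xi_m,\dots,\xi_{m+r})$, of probability at least $c(H)\delta$ given $\FF_m$,
on which $J_m$ makes a crossing with outgoing speed at most $\delta$. This
crossing takes place in period $m+r$, before time $T_m+1$.

Both $r$ and $\Gamma_\delta$ depend on $X_m$ only through the bath being
visited, the scatterer momenta, and the events of the reduced motion during
$[0,1]$.
\end{lemma}

\begin{proof}
Put $\gamma=1+2/\sigma+2/\epsilon^2$, $u_0=\max(4H/\epsilon^2,2\gamma)$ and
$u_k=(4\gamma)^ku_0$. The time windows
\[
[\,1/(2u_k),\ \gamma/u_k\,],\qquad k=0,\dots,K',
\]
are disjoint and lie in $(0,1)$. One of them contains no event of the reduced
motion. Take the first such $k$ and write $u=u_k$. Let $w$ be the value that
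the reduced motion has in this window, and let $r-1$ be the number of its bath
arrivals before the window. Define $\Gamma_\delta$ by
\[
\xi_m\in[u,2u],\qquad \xi_{m+1},\dots,\xi_{m+r-1}\in[\tfrac12,1),\qquad
\xi_{m+r}\in[w'-\delta,w'),
\]
where $w'=\sigma w+\lambda\xi_m$. Both $|w|$ and $\delta$ are at most
$H\le\epsilon^2u/4$, and $\lambda\ge\epsilon^2$. Therefore
\[
2\le\epsilon^2u/2\le w'-\delta<w'\le3u/\sigma .
\]
All prescribed speeds lie in a compact subset of $[\frac12,\infty)$ determined
by $H$. This gives the bound on the probability.

On $\Gamma_\delta$, the $r-1$ other particles that are reinjected have no
further event in $[0,1]$. The particle $J_m$ reaches the scatterer at a time
in $[1/(2u),1/u]$. By \eqref{e:w} it is reflected with speed at least
$\sigma u/2$, and $w$ becomes $w'$. It returns to the bath, receives the speed
$\xi_{m+r}$, and is back at the scatterer no later than
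\[
\frac1u+\frac2{\sigma u}+\frac2{\epsilon^2u}=\frac\gamma u .
\]
Both collisions lie in the window, so no other particle has an event between
them. The outgoing velocity is $\sigma(w'-\xi_{m+r})\in(0,\delta]$.
\end{proof}

\subsection{The rate of freezing}

\begin{theorem}\label{t:freeze}
Let the baths be broad, and let $N,n\ge1$ and $0<\epsilon<1$ be arbitrary.
There is a constant $C$ such that \eqref{e:freeze} holds for every initial
condition. Every stationary probability measure is carried by states in which
all particles are at rest.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:tight}, there is an $H\ge1$ such that $\cG=\{m:h_m\le H\}$ has
lower density at least $\frac12$ when all $T_m$ are finite. By
Lemma~\ref{l:stop}, we can apply Lemma~\ref{l:criterion} with $\ell=n+1$. This
proves \eqref{e:freeze}.

The time averages of $f=1\wedge\sum_jp_j^2$ thus tend to $0$ almost surely,
from every initial condition. By bounded convergence, $f$ has integral $0$
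with respect to any stationary probability measure.
\end{proof}

\begin{remark}
For each $\delta>0$, the fraction of $[0,t]$ during which some particle is
faster than $\delta$ is at most $W(t)/(\delta^2t)=O(1/\log t)$. The slow
particles need not come from the baths. The proof used positivity of the
densities only on $[\frac12,\infty)$, and multiplying all momenta by a
constant merely rescales time. The theorem therefore holds whenever the
densities are bounded away from $0$ on compact subsets of some half-line
$(a,\infty)$.
\end{remark}

\begin{theorem}\label{t:sharp}
Let $\epsilon$ be regular; the baths need not be broad. There is a constant
$c>0$ such that, for every initial condition with $T_0<\infty$,
\[
\PP\big(\NN(t)\ge ct/\log t\ \text{ and }\ W(t)\ge ct/\log t\big)\to1
\qquad(t\to\infty).
\]
\end{theorem}

\begin{proof}
Take $k=\lfloor t/(8C_2\log t)\rfloor$. By \eqref{e:tailk}, we have
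$T_k\le T_0+t/2\le t$ with probability tending to $1$. In that case
$\NN(t)\ge k$. Moreover, at most $n$ of the first $k$ flights from the baths
are unfinished at bath event $k$, so
$W(t)\ge\sum_{m<k}\xi_m-n\sqrt{E_k}$. Since
$\xi_m\ge\xi^{\rm L}_m\wedge\xi^{\rm R}_m$, the law of large numbers shows
that this is at least $ck$ for large $k$.
\end{proof}

\section{The final state}\label{s:final}

In this section the baths are broad, $\epsilon$ is regular and $T_0<\infty$.
By Corollary~\ref{c:tail}, all $T_m$ are finite almost surely.

\subsection{Long flights}

For each flight started in period $m$, count the bath events that come
strictly between its first and its last event. Let $D_m$ be the largest of
these counts. Different flights of the same particle contain different bath
events. Hence, for every integer $U\ge1$,
\begin{equation}\label{e:kac}
\sum_{m<M}D_m\wedge U\le n(M+U).
\end{equation}
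This inequality plays the role of Kac's formula for mean return times. Its
first consequence is that long flights are rare.

\begin{lemma}\label{l:long}
Let $\cL(s)$ be the set of $m$ for which period $m$ starts a flight of
duration greater than $s$. Then $\ud(\cL(s))\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $k\ge3$ and $s\ge4C_2k\log k$. If $m\in\cL(s)$, then either
$T_{m+k}-T_m>s$ or $D_m\ge k$. By \eqref{e:tailk}, (D2) and \eqref{e:kac}, we
get $\ud(\cL(s))\le3C_2/\log k+n/k$.
\end{proof}

\subsection{Two active particles}

Let $\cA(s)$ be the set of $m$ for which the reduced motion of $X_m$ has a
bath arrival during $[0,s]$. From such a state one particle can be stopped
while another stays active. We show that this contradicts \eqref{e:kac} unless
such states are rare.

\begin{lemma}\label{l:two}
For every $s>0$, $\ud(\cA(s))=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: holding one particle back.} Let $m\in\cA(s)$, and write $A=J_m$
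and $I=[1/(s+3),1/(s+2)]$. The probability of $\xi_m\in I$ is at least
$c(s)>0$. If $\xi_m\in I$, then $A$ has no event before time $T_m+s+2$. Bath
event $m+1$ therefore involves another particle $B$, and $T_{m+1}\le T_m+s$.

As $\xi_m$ varies in $I$, the state $X_{m+1}$ changes only in the coordinates
of $A$, which has no event in the next unit of time. So $h_{m+1}$ has the same
value $h_m'$ for all $\xi_m\in I$, and $h'_m$ is $\FF_m$-measurable. By (D1)
and Lemma~\ref{l:tight},
\[
\ud\{m\in\cA(s):h'_m>H\}\le \frac{C}{c(s)H}.
\]
It is thus enough to fix $H\ge1$ and to prove that
$\cA'=\{m\in\cA(s):h_m'\le H\}$ has density $0$. In the rest of the proof
constants may depend on $s$ and $H$.

\emph{Step 2: stopping the other particle.} Let $m\in\cA'$, and apply
Lemma~\ref{l:stop} at bath event $m+1$. The resulting $r$ and $\Gamma_\delta$
are the same for all $\xi_m\in I$. Put $m'=m+1+r$. If $\xi_m\in I$ and
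$(\xi_{m+1},\dots,\xi_{m'})\in\Gamma_\delta$, then $B$ starts a flight of
duration at least $1/\delta$ in period $m'$. At that moment $A$ is still on
its first flight.

\emph{Step 3: the first particle stays active.} Fix a point of
$\Gamma_\delta$ and let $\xi_m$ vary in $I$. None of the bath events
$m+1,\dots,m'$ involves $A$, so Lemma~\ref{l:fresh} applies with
$\ell=r+2\le n+2$. It gives an $\eta>0$, independent of $\delta$, of $X_m$ and
of the chosen point, with the following property. For a set of $\xi_m\in I$ of
probability at least $c(s)/2$, all flights that $A$ starts in the periods
$m,\dots,m'$ are faster than $\eta$. For these $\xi_m$,
\[
T_{m'+1}-T_m\le s_1:=(n+2)(K+1)/\eta .
\]
Integrating over $\Gamma_\delta$, we find that this bound and the long flight
of $B$ occur together with probability at least $c\delta$, given $\FF_m$.

\emph{Step 4: counting.} Choose $k_0\ge3$ with $3C_2/\log k_0\le\frac12$. For
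$k\ge k_0$ take $\delta=1/(s_1+5C_2k\log k)$. The event of Step~3 belongs to
$\FF_{m'+1}$. Given that event, \eqref{e:tailk} shows that
$T_{m'+1+k}-T_m<1/\delta$ with probability at least $\frac12$. The flight of
$B$ then contains at least $k$ bath events.

Put $Y_m=\max(D_{m+1},\dots,D_{m+n+1})$. We have shown that for $m\in\cA'$ and
all $k\ge k_0$,
\[
\PP(Y_m\ge k\mid\FF_m)\ge\frac c{k\log k}.
\]
Hence, for $m\in\cA'$ and every integer $U\ge k_0$,
\[
\EE(Y_m\wedge U\mid\FF_m)\ge\Lambda(U):=\sum_{k=k_0}^U\frac c{k\log k}.
\]
The variable $Y_m\wedge U$ is bounded and $\FF_{m+n+U+2}$-measurable. By
\eqref{e:azuma} and \eqref{e:kac},
\[
\Lambda(U)\,\ud(\cA')\le\limsup_{M\to\infty}\frac1M\sum_{m<M}Y_m\wedge U
\le n(n+1).
\]
Since $\Lambda(U)\to\infty$, we conclude that $\ud(\cA')=0$.
\end{proof}

A second particle could also be active deep inside the chain, without reaching
a bath. Let $\cC_k(s)$ be the set of $m$ for which some particle has at least
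$k$ events during $[0,s]$ in the reduced motion of $X_m$. In particular,
$m\in\cC_1(s)$ means that a particle other than $J_m$ has its next event by
time $T_m+s$.

\begin{lemma}\label{l:awake}
For every $s>0$, $\ud(\cC_1(s))=0$.
\end{lemma}

\begin{proof}
We prove that $\ud(\cC_k(s))=0$ for all $s$, by descending induction on $k$.
For $k=K+1$ this follows from Lemma~\ref{l:two}, because
$\cC_{K+1}(s)\subset\cA(s)$ by Lemma~\ref{l:K}.

Assume the claim for $k+1$, and let $s'>0$. The set
\[
\cS=\cC_k(s)\setminus\big(\cA(s)\cup\cC_{k+1}(s+s')\big)
\]
has the same upper density as $\cC_k(s)$. Let $m\in\cS$. The reduced motion
has no bath arrival during $[0,s]$, and in this interval the $k$th event of
some particle starts a flight of duration greater than $s'$. If $\xi_m<1/s$,
the same flight starts in the true motion, in period $m$. This has probability
at least $c(s)>0$. By (D1),
\[
\ud(\cC_k(s))\le\ud(\cL(s'))/c(s).
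\]
Let $s'\to\infty$ and use Lemma~\ref{l:long}.
\end{proof}

\subsection{The solo-particle conjecture}

List the labels of the particles involved in successive events. A \emph{run}
is a maximal block of equal labels. Runs of crossings, which are what was
measured in \cite{EY}, are defined in the same way from the list of crossings.

\begin{theorem}\label{t:solo}
Let the baths be broad, let $\epsilon$ be regular, and let $N,n\ge1$ be
arbitrary. For every initial condition with $T_0<\infty$, the following hold
almost surely as $k\to\infty$.

(i) For every $\delta>0$, the fraction of the first $k$ events at which all
particles other than the one involved have speed less than $\delta$ tends
to~$1$.

(ii) For every $\ell$, the fraction of the first $k$ events that lie in runs
of length at least $\ell$ tends to $1$.

(iii) There are infinitely many crossings, and (ii) holds also for runs of
crossings.
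\end{theorem}

\begin{proof}
Call period $m$ \emph{solo} if all its events, and also bath event $m+1$,
involve $J_m$. This is the case if $m\notin\cC_1(s)$ and $T_{m+1}-T_m\le s$.
By Lemma~\ref{l:awake}, \eqref{e:tail1} and (D2), the periods that are not
solo have upper density at most $C_2/s$ for every $s$. So they have
density~$0$.

Every period has between $1$ and $K+1$ events, so a set of periods of density
$0$ contains a vanishing fraction of the events. In a solo period with
$m\notin\cC_1(1/\delta)$, every particle other than $J_m$ is on a flight
lasting longer than $1/\delta$, and hence is slower than $\delta$. This
proves~(i).

The first $M$ periods contain $o(M)$ changes of label, and thus $o(M)$ runs.
The runs shorter than $\ell$ therefore contain $o(M)$ events. This
proves~(ii).

Deleting the events that are not crossings cannot increase the number of
changes of label. By Lemma~\ref{l:stop} with $\delta=1$, Lemma~\ref{l:tight}
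and (D1), the first $M$ periods contain at least $cM$ crossings when $M$ is
large. The argument for (ii) now proves~(iii).
\end{proof}

\section{Narrow baths}\label{s:narrow}

We now let each bath be uniform on an interval $[a,b]$ with $0<a<b$; the two
intervals may differ. The standard parameters of \cite{EY} are
\begin{equation}\label{e:standard}
\epsilon=0.05,\qquad [0.9,1.1]\ \text{on the left},\qquad
[2.7,3.3]\ \text{on the right}.
\end{equation}

\subsection{Single-particle dynamics}

It was observed in \cite[Sect.~2.3]{EY} that a particle trying to enter the
chain raises the momentum of the first scatterer in small steps. If these
steps are shorter than the bath interval, then $w$ must land in it.

\begin{theorem}\label{t:narrow}
Let $n=1$ and $N\ge1$, and suppose that $\sigma a+\lambda b\le b$ for both
baths. Then the conclusions of Theorem~\ref{t:freeze} hold.
\end{theorem}

\begin{proof}
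Let $w_m$ be the value of $w$ at bath event $m$, and put
$\cG=\{m:w_m\in[a,b]\}$. Here $w$, $a$ and $b$ refer to the bath being
visited. For $m\in\cG$ we have $|\xi_m-w_m|\le\delta$ with probability at
least $c\delta$. By \eqref{e:w}, this is hypothesis (ii) of
Lemma~\ref{l:criterion} with $\ell=1$.

We check hypothesis (i). Since $Q_m\ge\sigma|w_m|$, Lemma~\ref{l:budget} gives
an $H$ for which $\{m:|w_m|\le H\}$ has lower density at least $\frac12$. It
suffices to show that every $m\ge1$ in this set is within a bounded distance
of $\cG$.

If $w_m<a$, the particle is reflected back to the same bath, and
\[
w_m+(1-\sigma)a/\sigma\le w_{m+1}=\sigma w_m+\lambda\xi_m\le b .
\]
After a bounded number of such steps, $w$ lies in $[a,b]$.

If $w_m>b$, consider the collision just before bath event $m$. It sent the
particle towards the bath, so its incoming values in \eqref{e:w} satisfy
$w<v$. If $v$ were negative, $w_m=\sigma w+\lambda v$ would be negative too.
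So the particle came from the same bath, and $w_{m-1}<\xi_{m-1}\le b$. By the
preceding paragraph, $w_{m-1}<a$ is impossible. Thus $m-1\in\cG$.

This proves \eqref{e:freeze}. The statement about stationary measures follows
as before.
\end{proof}

\begin{remark}
The parameters \eqref{e:standard} satisfy the hypothesis. As
$\sigma^2=399/400$ is not an algebraic integer, $\epsilon=0.05$ is regular for
$n=1$, and Theorem~\ref{t:sharp} shows that the rate is sharp. For $n\ge2$
this particular value is not regular, since $1/(1-\sigma)=400+20\sqrt{399}$.
Theorems~\ref{t:sharp} and \ref{t:solo} then say nothing about it, while
Theorem~\ref{t:freeze} has no exceptional couplings.
\end{remark}

\subsection{Systems that do not freeze}

\begin{proposition}\label{p:counter}
In each of the following cases there is a nonempty open set of initial
conditions from which all particle speeds stay bounded away from $0$ forever,
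for every sequence of speeds drawn from the bath intervals.

(i) $N=1$ and $n=2$, with the parameters \eqref{e:standard}.

(ii) $N$ and $n$ are arbitrary, both bath intervals lie in $[a,b]$, and
$\sigma\le a/(4N(a+2b))$.
\end{proposition}

\begin{proof}
(i) Put $w=\epsilon q_1/\sigma$ and $\mu=1-\sigma$. Then $\mu<0.00126$ and
$2\mu<\lambda<2.002\mu$. Start with $w\in(-2.5,-1.1)$ and one particle on each
side of the scatterer, moving towards it with a speed in the interval of its
own bath. We claim that $w$ never leaves $[-2.6,-1]$.

As long as $w$ is in this range, both particles are reflected. By \eqref{e:w},
a collision from the left with speed $v$ raises $w$ by $\lambda v-\mu w$, and
the outgoing speed is $\sigma(v-w)\ge1.9\sigma$. A collision from the right
with speed $v$ lowers $w$ by $\lambda v+\mu w$, and the outgoing speed is
$\sigma(v+w)\ge0.1\sigma$. So the claim implies (i). Each collision changes
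$w$ by less than $6\mu<0.008$. The left particle never waits longer than $2$
for its next collision, and the right particle never longer than $11$.

Near the ends of the range the same formulas give the following bounds. A
``lap'' is the time from a collision to the next collision of the same
particle.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
incoming $w$ & left: gain & left: lap & right: loss & right: lap\\
\hline
$[-2.6,-2.5]$ & $\ge4.3\mu$ & $\le1.41$ & $\le4.11\mu$ & $\ge1.55$\\
$[-1.1,-1]$ & $\le3.31\mu$ & $\ge1.36$ & $\ge4.3\mu$ & $\le1$\\
\hline
\end{tabular}
\end{center}

Suppose $w$ first leaves the range at its lower end, a time $t$ after it last
entered $[-2.6,-2.5]$. It entered above $-2.508$. Since then there have been
at least $(t-2)/1.41$ collisions from the left and at most $1+t/1.55$ from the
right. The change in $w$ is at least
\[
\mu\Big(4.3\,\frac{t-2}{1.41}-4.11\Big(1+\frac t{1.55}\Big)\Big)>-11\mu>-0.014 .
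\]
So $w>-2.53$, a contradiction.

In the same way, $w$ enters $[-1.1,-1]$ below $-1.092$, and during a stay of
length $t$ it changes by at most
\[
\mu\Big(3.31\Big(1+\frac t{1.36}\Big)-4.3(t-11)\Big)<51\mu<0.065 .
\]
So it cannot leave at the upper end either.

(ii) Use the variables of \eqref{e:V}, and start with all $|p_j|$ and $|V_i|$
in $(a,b)$. Give each body a token, whose value is the $p$ or $V$ of its
current holder. In a collision the two bodies exchange tokens. At a bath event
the token of the particle is replaced by a new one. Every token thus starts
with a modulus in $[a,b]$.

We show by induction on the events that all moduli stay in $[a/2,b+a/2]$.
While they do, \eqref{e:V} shows that a collision changes the value of a token
by at most $\sigma(a+2b)\le a/(4N)$. So no token changes sign, and each one
travels in a single direction. It is then left at each scatterer at most once
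and picked up there at most once, which makes at most $2N$ collisions. Its
value changes by at most $a/2$ in total, and the induction goes through.
\end{proof}

\section{Summary and conclusion}

With Maxwellian or other broad baths, the chain freezes for all numbers of
particles and scatterers, all temperatures and all initial conditions. The
cause is that, at a positive fraction of the visits to the baths, a speed
below $\delta$ is produced with probability at least of order $\delta$. Then
$M$ visits take a time at least of order $M\log M$. For regular couplings they
typically take no longer than that, and the same logarithm forces the activity
into ever longer runs by single particles, as Eckmann and Young conjectured.

With narrow baths the outcome depends on the parameters. One particle freezes
when the coupling is small compared with the width of the bath intervals,
whereas two particles pressing on a scatterer from opposite sides can keep
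each other out of the chain forever. Whether long chains with many particles
and the baths \eqref{e:standard} freeze remains open. Our constants also
deteriorate quickly with $N$ and $n$, so the theorems do not describe the
quasi-stationary regime reported in \cite{EY}.

\end{document}
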